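\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\def\N{\mathbb N}
\def\W{\mathcal W}
\def\uu{\mathbf u}
\def\xx{\mathbf x}
\def\yy{\mathbf y}
\def\Der{\mathrm{Der}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Derivated words via the first letter]{Derivated words of fixed points of Sturmian morphisms via the first letter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A derivated word of an infinite word $\uu$ records the order in which the return words to a prefix appear in $\uu$.
In 2018, Klouda, Medkov\'a, Pelantov\'a and Starosta showed that the morphisms fixing the derivated words of the fixed point of a primitive Sturmian morphism are obtained by iterating an explicit operation $\Delta$.
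We give a short self-contained proof of their theorem.
The operation $\Delta$ corresponds to derivation with respect to the first letter, and as long as the iterates of this derivation are binary, they exhaust all derivated words.
The proof uses no property of Sturmian words, and it also applies to morphisms with two fixed points.

\medskip
\noindent \textit{2000MSC:} 68R15
\end{abstract}

\maketitle

\section{Introduction}

Sturmian words can be recognized by their return words: by a theorem of Vuillon~\cite{Vu}, they are the binary recurrent words in which every nonempty factor has exactly two return words.
Cutting such a word $\uu$ at the occurrences of a prefix and coding the pieces by letters therefore gives another binary word, called a \emph{derivated} (or \emph{derived}) word of $\uu$.
The notion is due to Durand~\cite{Du}, who proved that a fixed point of a primitive morphism has finitely many derivated words, each of them again fixed by a primitive morphism.

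Return words in Sturmian and episturmian words were described by Justin and Vuillon~\cite{JuVu}, and derivated words of standard Sturmian words by Ara\'ujo and Bruy\`ere~\cite{ArBr}.
Klouda, Medkov\'a, Pelantov\'a and Starosta~\cite{KMPS} treated fixed points of primitive Sturmian morphisms.
They defined an operation $\Delta$ on morphisms $\psi$ with a unique fixed point, and proved that the derivated words of this fixed point are exactly the fixed points of $\Delta(\psi),\Delta^2(\psi),\ldots$
Their results are applied in~\cite{MePeVu,PeSt}, and derivated words of Arnoux--Rauzy words are described in~\cite{Me}.

The proof in~\cite{KMPS} removes one elementary morphism at a time.
It relies on Vuillon's theorem and on desubstitution of Sturmian words.
It transports right special prefixes and their return words through the elementary morphisms in both directions, and ends with a case analysis inside an induction on the length of the prefix.

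In this article we prove the same theorem (Theorem~\ref{thm:main}) from two observations.
First, the morphism that $\Delta$ moves from one end of $\psi$ to the other is visibly the coding of the return words to the first letter.
Second, if a prefix has two return words, then adding a letter to it either changes nothing or derivates once more with respect to the first letter (Proposition~\ref{prop:chain}).
No prefix has to be transported through a morphism, and no result on Sturmian words is needed.

Derivation with respect to a letter goes back to Morse and Hedlund~\cite{MoHe}, and iterating it is a standard way to build $S$-adic expansions, see~\cite[Example~3.5]{BeDe}.
That the iterates are derivated words of the original word follows from~\cite[Proposition~2.6]{Du}.
The behaviour of return words under extension of a factor is also studied in~\cite{BaPeSt}.
The point of Proposition~\ref{prop:chain} is that in the binary case the iterates miss no derivated word; we prove both inclusions at once.
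The operation $\Delta$, the notation, and the rewriting used in Section~\ref{sec:two} come from~\cite{KMPS}, whose statements we cite by their numbers in the arXiv version.

\section{Preliminaries}

We put $\N=\{0,1,2,\ldots\}$ and print infinite words in bold.
A position $i\in\N$ is an \emph{occurrence} of a word $p$ in $\uu=u_0u_1u_2\cdots$ if $u_iu_{i+1}\cdots$ begins with $p$.
All morphisms map letters to nonempty words, and act on finite and infinite words by concatenation.
A morphism is \emph{primitive} if one of its powers maps every letter to a word containing all letters.

\subsection{Derivated words}

Let $p$ be a nonempty prefix of $\uu$ with infinitely many occurrences, and cut $\uu$ in front of each of them.
The pieces are the \emph{return words} to $p$.
Replacing equal pieces by equal letters and different pieces by different letters gives the \emph{derivated word} $d_\uu(p)$.
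It is defined up to renaming of letters, and equalities involving derivated words are meant in this sense.
We write
\[
\Der(\uu)=\{d_\uu(p)\colon p \text{ is a nonempty prefix of }\uu\}
\quad\text{and}\quad
D(\uu)=d_\uu(u_0).
\]
Thus, if $\xx\in\{0,1\}^\N$ contains both letters, $D(\uu)=\xx$ means that $\uu=\sigma(\xx)$ for a morphism $\sigma$ with the following property:
\begin{equation}\label{eq:first}
\begin{gathered}
\sigma(0)\text{ and }\sigma(1)\text{ are different, they begin with the same letter,}\\
\text{and this letter occurs only once in each of them.}
\end{gathered}
\end{equation}

\subsection{Sturmian morphisms}

The elementary Sturmian morphisms are
\[
\varphi_a\colon\begin{cases}0\to 0\\ 1\to 10\end{cases}\quad
\varphi_b\colon\begin{cases}0\to 0\\ 1\to 01\end{cases}\quad
\varphi_\alpha\colon\begin{cases}0\to 01\\ 1\to 1\end{cases}\quad
\varphi_\beta\colon\begin{cases}0\to 10\\ 1\to 1.\end{cases}
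\]
A word $w=w_0\cdots w_{n-1}$ over $\{a,b,\alpha,\beta\}$ is a \emph{name} of the morphism $\varphi_w=\varphi_{w_0}\circ\cdots\circ\varphi_{w_{n-1}}$.
Exchanging $0$ and $1$ exchanges $a$ with $\alpha$ and $b$ with $\beta$.
For $k\in\N$ we have
\begin{equation}\label{eq:blocks}
\varphi_{a^k\beta}\colon\begin{cases}0\to 10^{k+1}\\ 1\to 10^{k}\end{cases}
\qquad\text{and}\qquad
\varphi_{\alpha^kb}\colon\begin{cases}0\to 01^{k}\\ 1\to 01^{k+1}.\end{cases}
\end{equation}
The morphism $\varphi_w$ does not change when a factor of $w$ is rewritten, in either direction, by one of the rules
\begin{equation}\label{eq:rules}
\alpha a^k\beta\leftrightarrow\beta b^k\alpha,
\qquad
a\alpha^kb\leftrightarrow b\beta^ka
\qquad (k\in\N).
\end{equation}
Indeed, both sides of the first rule give $0\to 1(01)^{k+1}$, $1\to 1(01)^k$, and the second rule is symmetric to the first.

The rules keep each position Latin or Greek.
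With $a<b$ and $\alpha<\beta$, we can therefore define $N(w)$ as the lexicographically greatest word obtainable from $w$ by~\eqref{eq:rules}.
It is called the \emph{normalized name} of $\varphi_w$.
(It depends only on $\varphi_w$, because any two names of a morphism are connected by the rules~\cite{Se,KaRe}.
This fact justifies the terminology and is not used in the proofs.)

Under each elementary morphism, the image of a letter contains that letter.
In addition, the Latin ones produce $0$ from $1$, and the Greek ones produce $1$ from $0$.
So if $w$ has a Latin and a Greek letter, then each of $\varphi_w(0)$, $\varphi_w(1)$ contains both $0$ and $1$.
Otherwise $\varphi_w$ fixes a letter.
Hence $\varphi_w$ is primitive exactly when $w$ has letters of both kinds.

Let $\W$ be the set of all words $w=N(w)$ such that $\varphi_w$ is primitive and $w\notin\{a,\alpha\}^*$.
Take $w\in\W$ and let $\rho$ be its shortest prefix ending in $b$ or $\beta$.
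Then $\rho=a^k\beta$ or $\rho=\alpha^kb$ for some $k\in\N$, since otherwise $\rho$ would end in the left side of a rule~\eqref{eq:rules}, and applying this rule would increase $w$.

\begin{defi}[{\cite[Definition~22]{KMPS}}]\label{def:delta}
For $w=\rho w'\in\W$, with $\rho$ as above, put $\Delta(w)=N(w'\rho)$ and $\Delta(\varphi_w)=\varphi_{\Delta(w)}$.
\end{defi}

\begin{lem}\label{lem:basic}
If $w\in\W$, then $\Delta(w)\in\W$.
Moreover, $\varphi_w$ has exactly one fixed point, denoted $\uu_w$, and $\uu_w$ contains both letters.
\end{lem}

\begin{proof}
The word $w'\rho$ has the same letters as $w$.
The rules~\eqref{eq:rules} preserve the presence of a Latin letter, of a Greek letter, and of a letter from $\{b,\beta\}$.
Thus $\Delta(w)\in\W$.
By~\eqref{eq:blocks}, the words $\varphi_w(0)$ and $\varphi_w(1)$ begin with the same letter $e$, and we saw that each contains both letters.
So $\lim_n\varphi_w^n(e)$ is the only fixed point, and it contains both letters.
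\end{proof}

\section{Derivated words with respect to the first letter}

The following statement involves neither Sturmian morphisms nor fixed points.

\begin{prop}\label{prop:chain}
Let $\xx_0,\xx_1,\xx_2,\ldots$ be infinite words over $\{0,1\}$, each containing both letters.
If $D(\xx_j)=\xx_{j+1}$ for all $j\in\N$, then
\[
\Der(\xx_0)=\{\xx_j\colon j\geq 1\}.
\]
\end{prop}

\begin{proof}
Let $\uu=\xx_0$ and write $\xx_j=\sigma_j(\xx_{j+1})$ with $\sigma_j$ as in~\eqref{eq:first}.
For $j\geq1$ put $\theta_j=\sigma_0\circ\cdots\circ\sigma_{j-1}$.
An infinite word is recovered from its image under $\sigma_i$ by cutting in front of each copy of the first letter.
Hence $\theta_j$ is injective on infinite words, and in particular $\theta_j(0)\neq\theta_j(1)$.

The equality $\uu=\theta_j(\xx_j)$ cuts $\uu$ into \emph{blocks} $\theta_j(0)$ and $\theta_j(1)$.
Let $C_j$ be the set of positions at which these blocks start.
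The factorization $\xx_j=\sigma_j(\xx_{j+1})$ cuts $\xx_j$ exactly at the occurrences of its first letter, so
\begin{equation}\label{eq:next}
C_{j+1}=\{i\in C_j\colon \text{the block at $i$ equals the block at $0$}\}.
\end{equation}

Let $p_n$ be the prefix of $\uu$ of length $n$, and let $O_n$ be the set of its occurrences.
If $O_n=C_j$, then the blocks are the return words to $p_n$, and $d_\uu(p_n)=\xx_j$.
Since $O_1=C_1$, it suffices to prove the two claims below.
Together they say that $O_1,O_2,\ldots$ runs through $C_1,C_2,\ldots$, possibly with repetitions.

\smallskip
\emph{If $O_n=C_j$, then $O_{n+1}=C_j$ or $O_{n+1}=C_{j+1}$.}
Clearly $O_{n+1}\subset C_j$.
From a position $i\in C_j$ we read its block $B$ and then $p_n$, because the next block starts at an occurrence of $p_n$.
As $|Bp_n|\geq n+1$, whether $i\in O_{n+1}$ depends only on $B$.
The answer is yes for the block at $0$, and there is only one other block.
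The claim follows from~\eqref{eq:next}.

\smallskip
\emph{For each $j$, we have $O_n\neq C_j$ for all large $n$.}
As $\xx_j$ contains both letters, it has a suffix $\yy\neq\xx_j$.
The suffix $\theta_j(\yy)$ of $\uu$ starts at a position $i\in C_j$, and it differs from $\uu$ by injectivity.
So $i\notin O_n$ for all large $n$.
\end{proof}

\section{Derivated words of fixed points of Sturmian morphisms}

\subsection{Morphisms with unique fixed point}

We can now prove the main theorem of~\cite{KMPS}.

\begin{thm}[{\cite[Theorem~25]{KMPS}}]\label{thm:main}
Let $\psi\in\langle\varphi_a,\varphi_b,\varphi_\alpha,\varphi_\beta\rangle$ be primitive, with normalized name $w\notin\{a,\alpha\}^*$ and fixed point $\uu$.
Up to renaming of letters, the derivated words of $\uu$ with respect to its nonempty prefixes are exactly the fixed points of the morphisms $\Delta^j(\psi)$, $j\geq1$.
\end{thm}

\begin{proof}
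Write $w=\rho w'$ as in Definition~\ref{def:delta}.
Then
\[
\varphi_w\circ\varphi_\rho=\varphi_{\rho w'\rho}=\varphi_\rho\circ\varphi_{\Delta(w)}.
\]
So $\varphi_w$ fixes $\varphi_\rho(\uu_{\Delta(w)})$, and uniqueness of the fixed point gives $\uu_w=\varphi_\rho(\uu_{\Delta(w)})$.
By~\eqref{eq:blocks}, the morphism $\varphi_\rho$ has property~\eqref{eq:first}.
Therefore
\begin{equation}\label{eq:key}
D(\uu_w)=\uu_{\Delta(w)}.
\end{equation}
This holds for every $w\in\W$.
By Lemma~\ref{lem:basic}, Proposition~\ref{prop:chain} applies to the words $\xx_j=\uu_{\Delta^j(w)}$, and the theorem follows.
\end{proof}

\begin{example}
Let $w=a\beta\alpha$, so that $\varphi_w\colon 0\to10010$, $1\to10$.
The words $\Delta^j(w)$ for $j=1,2,3,4$ are $\beta b\alpha$, $b\beta\alpha$, $\beta\alpha b$, $\alpha b\beta$, and $\Delta^5(w)=\Delta^3(w)$.
The first three factorizations of $\uu_w$ into blocks are
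\begin{align*}
C_1\colon\quad & 10\,|\,100\,|\,10\,|\,10\,|\,100\,|\,10\,|\,100\,|\,10\,|\,10\,|\,100\,|\,10\,|\cdots\\
C_2\colon\quad & 10100\,|\,10\,|\,10100\,|\,10100\,|\,10\,|\,10100\,|\,10\,|\cdots\\
C_3\colon\quad & 1010010\,|\,10100\,|\,1010010\,|\,1010010\,|\cdots
\end{align*}
Each row keeps those cuts of the preceding row that are followed by a copy of its initial block.
Here $O_1=O_2=C_1$, $O_3=O_4=C_2$ and $O_5=C_3$.
\end{example}

\subsection{Morphisms with two fixed points}\label{sec:two}

The remaining primitive morphisms $\varphi_w$ have $w\in\{a,\alpha\}^*$ and are the subject of~\cite[Proposition~29]{KMPS}.
For them, $\varphi_w(0)$ begins with $0$ and $\varphi_w(1)$ begins with $1$, so each letter starts exactly one fixed point.
By symmetry we may consider the one starting with $0$.

\begin{prop}\label{prop:two}
Let $w=\alpha^{k_0}a\alpha^{k_1}\cdots a\alpha^{k_s}$, where $s\geq1$ and the numbers $k_i\in\N$ are not all zero.
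Let $\uu$ be the fixed point of $\varphi_w$ starting with $0$, and put
\[
v=(\beta^{k_1}a)\cdots(\beta^{k_{s-1}}a)(\beta^{k_s+k_0}a).
\]
Then $v\in\W$ and $\Der(\uu)=\{\uu_{\Delta^j(v)}\colon j\geq0\}$.
\end{prop}

\begin{proof}
The word $v$ contains $a$ and $\beta$ and no other letter.
No rule~\eqref{eq:rules} applies to it, so $v\in\W$.
Put $\rho=\alpha^{k_0}b$.
Applying $a\alpha^kb\to b\beta^ka$ successively $s$ times, from right to left, turns $w\rho$ into $\rho v$.
Thus $\varphi_w\circ\varphi_\rho=\varphi_\rho\circ\varphi_v$, and $\varphi_w$ fixes $\varphi_\rho(\uu_v)$.
By~\eqref{eq:blocks}, this word starts with $0$, so it equals $\uu$, and $D(\uu)=\uu_v$.
By~\eqref{eq:key}, Proposition~\ref{prop:chain} applies to $\uu,\uu_v,\uu_{\Delta(v)},\ldots$
\end{proof}

\section{Comments and conclusions}

\begin{enumerate}[1.,leftmargin=*]

\item
The proof of Theorem~\ref{thm:main} also gives the return words.
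Let $\rho_i$ be the prefix of $\Delta^i(w)$ that $\Delta$ moves to the end.
A prefix of $\uu_w$ whose set of occurrences is $C_j$ has the return words $\varphi_{\rho_0\cdots\rho_{j-1}}(0)$ and $\varphi_{\rho_0\cdots\rho_{j-1}}(1)$.
The bounds on the number of derivated words in~\cite[Sections~5 and~6]{KMPS} come from a further study of the sequence $\Delta^j(w)$, which we have not revisited.

\item
Derivated words of Sturmian words are Sturmian~\cite[Theorem~1]{KMPS}.
Combined with this fact, Proposition~\ref{prop:chain} gives $\Der(\uu)=\{D^j(\uu)\colon j\geq1\}$ for every Sturmian word $\uu$.
The two identities on which the original proof is built~\cite[Theorems~14 and~18]{KMPS} are consequences.
Indeed, let $\uu$ and $\uu'$ be Sturmian.
If $\uu=\varphi_b(\uu')$, then $D(\uu)=\uu'$, so $\Der(\uu)=\{\uu'\}\cup\Der(\uu')$.
If $\uu=\varphi_a(\uu')$ starts with $1$, then $\varphi_a$ just appends a $0$ to each return word to $1$, so $D(\uu)=D(\uu')$ and $\Der(\uu)=\Der(\uu')$.

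\item
The essential use of the binary alphabet in Proposition~\ref{prop:chain} is that there is only one block besides the initial one.
With three blocks, a new letter of the prefix may discard one block and keep two.
An extension to larger alphabets thus needs further information, such as the structure of Arnoux--Rauzy words used in~\cite{Me}.

\end{enumerate}

\end{document}
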